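\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\bfe}{\mathbf{E}}
\newcommand{\bff}{\mathbf{F}}
\newcommand{\bfy}{\mathbf{Y}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ove}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}

\title[An elementary proof of LWP for a system of QDNLS]
{An elementary proof of local well-posedness for a system of quadratic
derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger system; derivative nonlinearity; well-posedness;
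unconditional uniqueness; normal form}
\subjclass[2020]{35Q55, 35B30}

\begin{document}

\begin{abstract}
We study the Colin--Colin system of quadratic derivative nonlinear Schr\"odinger
equations in a resonant case to which iteration does not apply. Using the
short-time Fourier restriction norm method, Akase proved its local
well-posedness for large data in $H^s(\R^d)$, $s>\frac12(d+1)$. We give a short,
self-contained proof of this theorem, based on one integration by parts in time
and the Cauchy--Schwarz inequality. The proof also gives uniqueness among all
solutions that are continuous in $H^s$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{CC}
\left\{\begin{aligned}
&(i\partial_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
&(i\partial_t+\beta\Delta)v=-(\nabla\cdot\ove w)u,\\
&(i\partial_t+\gamma\Delta)w=\nabla(u\cdot\ove v),\\
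&(u,v,w)|_{t=0}=(u_0,v_0,w_0)
\end{aligned}\right.
\end{equation}
for $u,v,w\colon[0,T]\times\R^d\to\C^d$. The coefficients $\alpha,\beta,\gamma$
are nonzero real numbers, and the dot denotes the bilinear product on $\C^d$.
The data are taken in $\ch^s:=(H^s(\R^d;\C^d))^3$.

Colin and Colin \cite{CC} proposed \eqref{CC} to describe laser-plasma
interaction, and solved it locally for $s>\frac d2+3$ when the coefficients are
positive. If $(\alpha-\gamma)(\beta+\gamma)\ne0$, iteration in Fourier
restriction spaces works at much lower regularity; see Hirayama \cite{H},
Hirayama and Kinoshita \cite{HK}, and Hirayama, Kinoshita, and Okamoto
\cite{HKO21}. If this product vanishes, the flow map is not $C^2$ \cite{H}.
For $\beta+\gamma=0$, Kondo and Okamoto \cite{KO} found data in $\ch^s$,
$s>\frac d2+1$, that admit no solution.

The remaining case is $\alpha=\gamma$, $\beta+\gamma\ne0$. Here Hirayama,
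Kinoshita, and Okamoto \cite{HKO22} obtained well-posedness for $s>\frac d2+3$
by a modified energy, provided that $\beta\gamma>0$ or that the data are small.
Akase \cite[Theorem 1.1]{A} removed this proviso and lowered the threshold to
$\frac12(d+1)$. We give a simpler proof of Akase's theorem, in the following
slightly stronger form.

\begin{thm}\label{main}
Suppose that $d\in\N$, $s>\frac12(d+1)$, and that
$\alpha,\beta,\gamma\in\R\setminus\{0\}$ obey $\alpha=\gamma$ and
$\beta+\gamma\ne0$. Each $R>0$ determines a time $T\in(0,1]$ with the following
properties.
\begin{enumerate}
\item[(i)] Whenever $\|(u_0,v_0,w_0)\|_{\ch^s}\le R$, the problem \eqref{CC} has
a solution in $C([0,T];\ch^s)\cap\bfe^s(T)\cap\bff^s(T)$.
\item[(ii)] There is no other solution in $C([0,T];\ch^s)$.
\item[(iii)] The solution depends continuously on the data, as a map from the
closed ball of radius $R$ in $\ch^s$ to $C([0,T];\ch^s)$.
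\end{enumerate}
\end{thm}

In \cite{A}, uniqueness is asserted within the auxiliary spaces $\bfe^s(T)$ and
$\bff^s(T)$, which we recall in subsection 2.2. They play no role in our
estimates. We check that the solution belongs to them only so that
Theorem~\ref{main} contains the full statement of \cite{A}.

The proof in \cite{A} follows the short-time Fourier restriction norm method of
Ionescu, Kenig, and Tataru \cite{IKT}. It uses linear and bilinear Strichartz
estimates, a separate modulation analysis for $d=1$, modified energies for
solutions and for differences, and a Bona--Smith argument. We replace the
dispersive analysis and the modified energies by one trilinear estimate,
Proposition~\ref{tri}, which is proved in all dimensions at once.

The idea is as follows. The derivative of a Sobolev energy is a cubic form whose
integrand oscillates with the resonance function $\Omega$. A normal form would
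divide the symbol by $i\Omega$, which may vanish. We divide instead by
\[
T^{-1/2}\Lambda+i\Omega,
\]
where $\Lambda$ is the largest of the three frequencies. The shift creates an
error with one extra factor of $\Lambda$. This costs nothing in regularity,
because substituting the equation loses such a factor anyway. What remains is a
fixed-time convolution estimate with the gain $(1+|\Omega|/\Lambda)^{-1}$. The
gain is square integrable in one direction of frequency space, and the other
$d-1$ directions require $2(s-1)>d-1$. Every term, including the boundary terms,
carries a factor $T^{1/2}$. Hence large data raise no question of coercivity.

The ingredients have the following sources. The frequency truncation, the time
scale $\Lambda^{-1}$, and the $L^2$ estimate for differences are as in \cite{A},
and the algebraic cancellations are those exploited in \cite{HKO22,A}. Molinet
and Vento \cite{MV} obtained unconditional results from the observation that the
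equation itself controls time regularity with the loss of one derivative; see
also \cite{MT}. Frequency-dependent time scales were used in the energy method
by Koch and Tzvetkov \cite{KT}, and with bilinear estimates by Schippa
\cite{Sc}. Integration by parts in time is the normal form method
\cite{Sh,BIT}, and our shifted denominator is modelled on the resolvent weight
in the norms of \cite{IKT}. The Cauchy--Schwarz reduction is standard
\cite{T01}. Lemma~\ref{kernel} is the transversality computation behind the
bilinear Strichartz estimate, in a form close to the frequency-restricted
estimates of \cite{COS}. Continuous dependence is obtained from slowly varying
weights and frequency envelopes, as in \cite{KT,T04}. Our contribution is the
way these devices are combined in Proposition~\ref{tri}. No result from the
papers cited is used in the proofs.

Section 2 fixes the notation and the spaces. Section 3 states three estimates
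and deduces Theorem~\ref{main} from them. The first of these is proved in
Section 4. Section 5 contains the trilinear estimate, from which the other two
are derived in Sections 6 and 7.

\section{Preliminaries}

The hypotheses of Theorem~\ref{main} are in force throughout. In particular,
$s>1$ and $s>\frac d2$. For $U=(U_1,U_2,U_3)=(u,v,w)$, put
\begin{gather*}
L_\sigma:=i\partial_t+\sigma\Delta,\qquad
LU:=(L_\alpha u,L_\beta v,L_\gamma w),\\
Q(U):=\bigl(-(\nabla\cdot w)v,\ -(\nabla\cdot\ove w)u,\ \nabla(u\cdot\ove v)\bigr).
\end{gather*}
Let $Q(\cdot,\cdot)$ be the symmetric real-bilinear map with $Q(U,U)=Q(U)$.

\begin{dfn}
A solution of \eqref{CC} on $[0,T]$ with data $U_0\in\ch^s$ is a function
$U\in C([0,T];\ch^s)\cap C^1([0,T];\ch^{s-2})$ such that $LU=Q(U)$ and
$U(0)=U_0$.
\end{dfn}

By Lemma~\ref{nonlin} below, $Q\colon\ch^s\to\ch^{s-1}$ is continuous. Thus a
function in $C([0,T];\ch^s)$ is a solution exactly when it satisfies the
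time-integrated equations in $\ch^{s-2}$, which is the definition in \cite{A}.

\subsection{Notation}

Implicit constants depend only on $d,s,\alpha,\beta,\gamma$, the cutoff $\eta$
below, and any parameter shown as a subscript. We abbreviate $C([0,T];X)$ to
$C_TX$, and use $C_T^1X$ and $L_T^\infty X$ likewise. The space $\ch^s$ carries
its Hilbert norm, and $\langle\cdot,\cdot\rangle$ is the inner product of
$\ch^0$, linear in the first entry. The unitary Fourier transform in $x$ is
written $\wh f$. Let $D$ and $J_K$ be the multipliers with symbols
$\jb\xi=(1+|\xi|^2)^{1/2}$ and $\mathbf 1_{\{|\xi|\le K\}}$, so that $J_\infty$
is the identity.

Take an even $\eta\in C_0^\infty(\R)$, non-increasing on $[0,\infty)$, which
equals $1$ on $[0,\frac43]$ and $0$ on $[\frac53,\infty)$. Put $\eta_0=\eta$ and
$\eta_j=\eta(2^{-j}\cdot)-\eta(2^{1-j}\cdot)$ for $j\ge1$. The letters $M,N$
range over $1,2,4,\dots$. For $N=2^j$, the multiplier $P_N$ has symbol
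$\eta_j(|\xi|)$. This is supported in $\mathcal I_N$, where
$\mathcal I_1=\{|\xi|\le2\}$ and $\mathcal I_N=\{N/2\le|\xi|\le2N\}$ for
$N\ge2$.

Cubic expressions will be integrated over
\[
\Gamma:=\{(\xi_1,\xi_2,\xi_3)\in(\R^d)^3\mid \xi_1=\xi_2+\xi_3\},
\]
with the measure $d\xi_j\,d\xi_k$, which is the same for all $j\ne k$. On
$\Gamma$ we set
\begin{gather*}
\Lambda:=\max_j\jb{\xi_j},\qquad \mu:=\min_j\jb{\xi_j},\\
\Omega:=\alpha|\xi_1|^2-\beta|\xi_2|^2-\gamma|\xi_3|^2,\qquad
\Theta:=1+\frac{|\Omega|}{\Lambda}.
\end{gather*}
Note that $\Theta\les\Lambda$, and that at least two of the numbers
$\jb{\xi_j}$ lie in $[\Lambda/2,\Lambda]$.

\subsection{Function spaces}

We call $\omega\in C^1([1,\infty))$ \emph{admissible} if
\begin{equation}\label{adm}
\omega(r)\ge r^s,\qquad
\tfrac12\omega(r)\le r\omega'(r)\le(s+\tfrac12)\omega(r)\qquad(r\ge1),
\end{equation}
and we write $\|U\|_\omega:=\|\omega(D)U\|_{\ch^0}$. The basic example is
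$\omega(r)=r^s$. By \eqref{adm}, $\omega(r)^2/r$ is non-decreasing and
$\omega(2r)\les\omega(r)$. All constants below are uniform over admissible
weights. On $\Gamma$ we put $\omega_j:=\omega(\jb{\xi_j})$.

The only space-time norm used in our estimates is
\[
\|f\|_{Y_\sigma(T)}:=\|f\|_{L_T^\infty L^2}+\|L_\sigma f\|_{L_T^\infty H^{-1}}.
\]
Here $Y_\sigma(T)$ consists of the $f\in C_TL^2\cap C_T^1H^{-2}$ with
$L_\sigma f\in C_TH^{-1}$. For triples we set
$\|U\|_{\bfy(T)}:=\|U\|_{L_T^\infty\ch^0}+\|LU\|_{L_T^\infty\ch^{-1}}$.

We now recall the spaces of \cite{A}. For $f\in C_TL^2$ with frequencies in
$\mathcal I_N$, let
\[
\|f\|_{F_{N,\sigma}(T)}:=\inf_{\wt f}\,\sup_{t_0\in\R}\sum_{j\ge0}2^{j/2}
\Bigl\|\eta_j(\tau+\sigma|\xi|^2)\,
\mathcal F_{t,x}\bigl[\eta\bigl(\tfrac NT(t-t_0)\bigr)\wt f\,\bigr]
\Bigr\|_{L^2_{\tau,\xi}}.
\]
The infimum runs over the extensions $\wt f\in C(\R;L^2)$ of $f$ that have
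frequencies in $\mathcal I_N$ and vanish for $|t|>4$. A function
$U\in C_T\ch^s$ lies in $\bfe^s(T)$ if
$\sum_NN^{2s}\|P_NU\|_{L_T^\infty\ch^0}^2<\infty$. It lies in $\bff^s(T)$ if
$\sum_NN^{2s}\|P_Nf\|_{F_{N,\sigma}(T)}^2<\infty$ for each scalar component $f$
of $u$, $v$, $w$, with $\sigma=\alpha,\beta,\gamma$ respectively.

\begin{lem}\label{embed}
If $T\in(0,1]$ and $f\in Y_\sigma(T)$ has frequencies in $\mathcal I_N$, then
$\|f\|_{F_{N,\sigma}(T)}\les\|f\|_{Y_\sigma(T)}$.
\end{lem}

\begin{proof}
Let $b=\|f\|_{Y_\sigma(T)}$ and $\nu=N/T$. Put $h(t)=e^{-it\sigma\Delta}f(t)$ on
$[0,T]$, and extend $h$ continuously by a constant on either side. Then
$\|h(t)\|_{L^2}\le b$, and $\|h'(t)\|_{L^2}\les Nb\le\nu b$ for $t\ne0,T$. We
use the extension $\wt f=\eta(t)e^{it\sigma\Delta}h(t)$. The function
$g=\eta(\nu(t-t_0))\eta(t)h(t)$ satisfies
\[
\|g\|_{L^2_{t,x}}\les\nu^{-1/2}b,\qquad
\|\partial_tg\|_{L^2_{t,x}}\les\nu^{1/2}b.
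\]
After the substitution $\tau\mapsto\tau-\sigma|\xi|^2$, the sum in the
definition of the norm becomes
\[
\sum_{j\ge0}2^{j/2}\|\eta_j(\tau)\mathcal F_{t,x}g\|_{L^2}
\les b\sum_{j\ge0}\min\{2^j/\nu,\ \nu/2^j\}^{1/2}\les b.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We approximate \eqref{CC} by
\begin{equation}\label{K}
LU=J_KQ(U),\qquad 1\le K\le\infty,
\end{equation}
whose solutions are understood in the class $C_T\ch^s\cap C_T^1\ch^{s-2}$. The
theorem rests on the next three lemmas, which are proved in Sections 4, 6,
and~7.

\begin{lem}\label{nonlin}
For $V,Z\in\ch^s$ and admissible $\omega$,
\begin{align}
\|Q(V,Z)\|_{\ch^{-1}}&\les\|V\|_{\ch^s}\|Z\|_{\ch^0},\label{n1}\\
\|\omega(D)Q(V,Z)\|_{\ch^{-1}}&\les\|V\|_\omega\|Z\|_\omega.\label{n2}
\end{align}
In particular, $\|Q(V,Z)\|_{\ch^{s-1}}\les\|V\|_{\ch^s}\|Z\|_{\ch^s}$.
\end{lem}

\begin{lem}\label{energy}
Let $K<\infty$ and $T\in(0,1]$, and let $U=J_KU$ solve \eqref{K} on $[0,T]$.
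Then, for every admissible $\omega$,
\[
\|U\|_{L_T^\infty(\omega)}^2:=\sup_{0\le t\le T}\|U(t)\|_\omega^2
\le\|U(0)\|_\omega^2+CT^{1/2}\|\omega(D)U\|_{\bfy(T)}^3,
\]
where $C$ does not depend on $K$, $T$, or $\omega$.
\end{lem}

\begin{lem}\label{diff}
For each $\rho>0$ there is $T_1(\rho)\in(0,1]$ with the following property. Let
$T\le T_1(\rho)$ and $1\le K\le K'\le\infty$. Let $U$ and $\wt U$ solve
\eqref{K} on $[0,T]$ with parameters $K$ and $K'$, and suppose that their norms
in $L_T^\infty\ch^s$ are at most $\rho$. Then
\[
\|U-\wt U\|_{L_T^\infty\ch^0}\le2\|U(0)-\wt U(0)\|_{\ch^0}+K^{1-s},
\]
where $K^{1-s}=0$ if $K=\infty$.
\end{lem}

To track the distribution of the data over frequencies, we define
\[
\chi_N(r):=r^s\frac{\sqrt{Nr}}{N+r},\qquad c_N(U_0):=\|\chi_N(D)U_0\|_{\ch^0}.
\]
Since $Nr/(N+r)^2\le\min\{N/r,r/N\}$, we have
\begin{equation}\label{l2}
\sum_Nc_N(U_0)^2\le4\|U_0\|_{\ch^s}^2.
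\end{equation}

\begin{prop}\label{apriori}
For each $R>0$ there is $T_0(R)\in(0,1]$ with the following property. If
$\|U_0\|_{\ch^s}\le R$ and $K<\infty$, then \eqref{K} has a solution $U^K$ on
$[0,T_0]$ with $U^K(0)=J_KU_0$, and
\begin{equation}\label{env}
\|U^K\|_{L_{T_0}^\infty\ch^s}\le3R,\qquad
N^s\|P_NU^K\|_{\bfy(T_0)}\les_R c_N(U_0)\quad\text{for all }N.
\end{equation}
\end{prop}

\begin{proof}
We may assume $U_0\ne0$, so that $c_N(U_0)>0$. All the norms
$\|\cdot\|_\omega$ are equivalent to the $\ch^0$ norm on $J_K\ch^0$. By
Lemma~\ref{nonlin}, \eqref{K} is an ordinary differential equation in this
space, with a vector field that is Lipschitz on bounded sets. Let $U^K$ be its
maximal solution, defined on $[0,T^*)$.

Let $\omega$ be any admissible weight with $\|U_0\|_\omega\le2R$, and put
$X(t)=\|U^K\|_{L_t^\infty(\omega)}$. By \eqref{n2},
\begin{equation}\label{YX}
\|\omega(D)U^K\|_{\bfy(t)}\les X(t)+X(t)^2.
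\end{equation}
Hence Lemma~\ref{energy} gives
\[
X(t)^2\le4R^2+C_0t^{1/2}\bigl(X(t)+X(t)^2\bigr)^3
\qquad(t<T^*,\ t\le1).
\]
Choose $T_0\le1$ with $C_0T_0^{1/2}(3R+9R^2)^3\le4R^2$. This choice does not
depend on $K$ or $\omega$, and it rules out $X(t)=3R$ for $t\le T_0$. As $X$ is
continuous and $X(0)\le2R$, we get $X<3R$ on $[0,T_0]\cap[0,T^*)$. Taking
$\omega(r)=r^s$ shows that $T^*>T_0$ and proves the first bound in \eqref{env}.

For the second bound, fix $N$ and take
\[
\omega(r)=r^s+\frac{R}{c_N(U_0)}\chi_N(r).
\]
This weight is admissible, because
$r\chi_N'/\chi_N=s+\frac12-\frac r{N+r}$ lies in $[\frac12,s+\frac12]$. It also
satisfies $\|U_0\|_\omega\le2R$. Thus $\|\omega(D)U^K\|_{\bfy(T_0)}\les_R1$ by
\eqref{YX}. Since $\omega(\jb\xi)\gtrsim RN^s/c_N(U_0)$ on $\mathcal I_N$, the
second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T=\min\{T_0(R),T_1(3R)\}$ and
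\[
\varepsilon_M(U_0):=\Bigl(\sum_{N>M}c_N(U_0)^2\Bigr)^{1/2}.
\]
By \eqref{l2}, $\varepsilon_M$ is a seminorm bounded by $2\|\cdot\|_{\ch^s}$,
and $\varepsilon_M(U_0)\to0$ as $M\to\infty$. Let $U_0,\wt U_0$ have $\ch^s$
norm at most $R$, and let $K\le K'<\infty$. We apply Lemma~\ref{diff} to the
frequencies $N\le M$ and \eqref{env} to the frequencies $N>M$. This gives
\begin{equation}\label{split}
\begin{aligned}
\|U^K-\wt U^{K'}\|_{L_T^\infty\ch^s}
&\les_R M^s\bigl(\|J_KU_0-J_{K'}\wt U_0\|_{\ch^0}+K^{1-s}\bigr)\\
&\qquad+\varepsilon_M(U_0)+\varepsilon_M(\wt U_0).
\end{aligned}
\end{equation}

(i) Take $\wt U_0=U_0$ in \eqref{split}, and let first $K,K'\to\infty$ and then
$M\to\infty$. We find that $U^K$ converges in $C_T\ch^s$ to some $U$ with
$U(0)=U_0$. Moreover,
\[
\|J_KQ(U^K)-Q(U)\|_{\ch^{s-2}}
\le\|Q(U^K)-Q(U)\|_{\ch^{s-1}}+K^{-1}\|Q(U)\|_{\ch^{s-1}},
\]
which tends to zero uniformly on $[0,T]$ by Lemma~\ref{nonlin}. Hence $U$
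solves \eqref{CC}, and $U^K\to U$ in $\bfy(T)$. Now \eqref{env} and \eqref{l2}
yield $\sum_NN^{2s}\|P_NU\|_{\bfy(T)}^2<\infty$. Therefore $U\in\bfe^s(T)$, and
$U\in\bff^s(T)$ by Lemma~\ref{embed}.

(ii) Given two solutions with the same data, let $\rho$ bound both of their
norms in $L_T^\infty\ch^s$. Apply Lemma~\ref{diff} with $K=K'=\infty$ on
consecutive intervals of length at most $T_1(\rho)$. It shows that the solutions
agree.

(iii) Let $K=K'\to\infty$ in \eqref{split}. Since
$\varepsilon_M(\wt U_0)\le\varepsilon_M(U_0)+2\|U_0-\wt U_0\|_{\ch^s}$, we obtain
\[
\|U-\wt U\|_{L_T^\infty\ch^s}\les_R M^s\|U_0-\wt U_0\|_{\ch^s}+\varepsilon_M(U_0).
\]
Letting $\wt U_0\to U_0$ and then $M\to\infty$ proves continuity at $U_0$.
\end{proof}

\section{Nonlinear estimate}

Let $g_1,g_2,g_3\in L^2(\R^d)$ be nonnegative, and write
$G=g_1(\xi_1)g_2(\xi_2)g_3(\xi_3)$. For a measurable $\kappa\ge0$ on $\Gamma$
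and $\{j,k,l\}=\{1,2,3\}$, we have
\begin{equation}\label{CS}
\int_\Gamma\kappa G\le
\sup_{\xi_j}\Bigl(\int\kappa^2\,d\xi_k\Bigr)^{1/2}\prod_{i=1}^3\|g_i\|_{L^2}.
\end{equation}
This is the Cauchy--Schwarz inequality on $\Gamma$ for the functions
$\kappa g_j(\xi_j)$ and $g_k(\xi_k)g_l(\xi_l)$. Since
$\mu^{-s}\le\sum_k\jb{\xi_k}^{-s}$ and $s>\frac d2$, it implies
\begin{equation}\label{sob}
\int_\Gamma\mu^{-s}G\les\prod_{i=1}^3\|g_i\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{nonlin}]
For $j\ne k$, one of $\jb{\xi_j}$ and $\jb{\xi_k}$ is at least $\Lambda/2$, and
the other is at least $\mu$. As $s\ge1$, it follows that
\begin{equation}\label{two}
\Lambda\le2\mu^{-s}\jb{\xi_j}\jb{\xi_k}^s.
\end{equation}
Pair the $j$-th entry of $Q(V,Z)$ with a Schwartz function $\phi$. By
Plancherel's theorem, the result is bounded by a constant times the sum of
\[
\int_\Gamma\Lambda\,|\wh\phi(\xi_j)|\,|\wh V(\xi_k)|\,|\wh Z(\xi_l)|
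\]
over the two choices of $(k,l)$ with $\{j,k,l\}=\{1,2,3\}$. By \eqref{two} and
\eqref{sob}, each integral is $\les\|\phi\|_{H^1}\|V\|_{\ch^s}\|Z\|_{\ch^0}$.
This proves \eqref{n1}.

For \eqref{n2}, the integrand has the extra factor
$\omega_j\les\omega_k+\omega_l$. Using \eqref{two} for both $k$ and $l$, and
then $r^s\le\omega(r)$, we get
\[
\Lambda\omega_j
\les\mu^{-s}\jb{\xi_j}\bigl(\omega_k\jb{\xi_l}^s+\omega_l\jb{\xi_k}^s\bigr)
\les\mu^{-s}\jb{\xi_j}\,\omega_k\omega_l.
\]
We conclude again by \eqref{sob}.
\end{proof}

\section{Trilinear estimate}

\subsection{The resonance function}

Each hypothesis on the coefficients enters through one lemma. The first uses
$\beta+\gamma\ne0$.

\begin{lem}\label{nonres}
On $\Gamma$ we have $|\xi_3|\les\jb{\xi_1}+\Theta$.
\end{lem}

\begin{proof}
Eliminating $\xi_2$ gives
$\Omega=(\alpha-\beta)|\xi_1|^2+2\beta\,\xi_1\cdot\xi_3-(\beta+\gamma)|\xi_3|^2$.
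Hence $|\xi_3|^2\les\jb{\xi_1}\Lambda+|\Omega|$. Since
$\Lambda\le2\jb{\xi_1}+|\xi_3|$, we also have
$\Lambda^2\les\jb{\xi_1}\Lambda+|\Omega|$. Divide by $\Lambda$ and use
$|\xi_3|\le\Lambda$.
\end{proof}

The second lemma uses $\alpha=\gamma$. It is the only place where the full
assumption on $s$ is needed.

\begin{lem}\label{kernel}
With $G$ as in Section 4,
\[
\int_\Gamma\frac{\mu^{1-s}}{\Theta}\,G\les\prod_{i=1}^3\|g_i\|_{L^2}.
\]
\end{lem}

\begin{proof}
Since $\alpha=\gamma$, eliminating $\xi_1$ gives
\[
\Omega=2\alpha\,\xi_2\cdot\xi_3+(\alpha-\beta)|\xi_2|^2.
\]
Fix $a\in(0,1]$ with $2a|\alpha-\beta|\le|\alpha|$. We divide $\Gamma$ into two
regions and rename the variables as follows:
\begin{align*}
&\text{(I)}\quad|\xi_2|\ge a|\xi_3|,&&(p,q):=(\xi_2,\xi_3);\\
&\text{(II)}\quad|\xi_2|<a|\xi_3|,&&(p,q):=(\xi_3,\xi_2).
\end{align*}
In either region, for fixed $p$, the variable $q$ ranges over a ball $B_p$
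centered at the origin, of radius at most $|p|/a$. By \eqref{CS}, it suffices to
bound
\[
I(p):=\int_{B_p}\mu^{2-2s}\Theta^{-2}\,dq
\]
uniformly in $p$. The integrand is at most $1$, so we may assume $|p|\ge1$.
Then $\Lambda\sim|p|$.

Write $q=y\,p/|p|+y'$ with $y\in\R$ and $y'\perp p$. The three frequencies are
$p$, $q$, and $p+q$. Each has length at least $a|y'|$, so $\mu\gtrsim\jb{y'}$.
In (I) we have $\partial_y\Omega=2\alpha|p|$. In (II) we have
$\partial_y\Omega=2\alpha|p|+2(\alpha-\beta)y$ and $|y|<a|p|$. Thus
$|\partial_y\Omega|\ge|\alpha||p|$ in both regions. For fixed $y'$, the variable
$y$ runs over an interval, so we may change variables to $z=\Omega/|p|$. We
obtain
\[
I(p)\les\int_{\R^{d-1}}\jb{y'}^{2-2s}\,dy'\int_\R\frac{dz}{(1+|z|)^2}<\infty,
\]
because $2s-2>d-1$. For $d=1$, the integral in $y'$ is absent.
\end{proof}

\subsection{Integration by parts in time}

Put $(\sigma_1,\sigma_2,\sigma_3)=(\alpha,\beta,\gamma)$.

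\begin{prop}\label{tri}
Let $m$ be a measurable function on $\Gamma$ with bounded support, and suppose
that
\begin{equation}\label{symbol}
|m|\les\mu^{-s}(\mu+\Theta).
\end{equation}
Then, for $T\in(0,1]$ and scalar functions $f_j\in Y_{\sigma_j}(T)$,
\[
\Bigl|\int_0^T\!\!\int_\Gamma m\,\ove{\wh f_1(t,\xi_1)}\,\wh f_2(t,\xi_2)\,
\wh f_3(t,\xi_3)\,dt\Bigr|
\les T^{1/2}\prod_{j=1}^3\|f_j\|_{Y_{\sigma_j}(T)}.
\]
The constant does not depend on the support of $m$.
\end{prop}

\begin{proof}
Replacing $f_j$ by $J_Kf_j$ with $K$ large, we may assume that
$f_j\in C_T^1L^2$. By \eqref{CS}, a bounded symbol with bounded support defines
a bounded trilinear form on $L^2$. This justifies the differentiation below.
Put
\[
F:=\ove{\wh f_1(t,\xi_1)}\,\wh f_2(t,\xi_2)\,\wh f_3(t,\xi_3),\qquad
g_j:=|\wh f_j|+\jb\xi^{-1}|\wh{L_{\sigma_j}f_j}|,
\]
and let $G=g_1(t,\xi_1)g_2(t,\xi_2)g_3(t,\xi_3)$. For every $t$ we have
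\[
\prod_j\|g_j(t)\|_{L^2}\le A:=\prod_j\|f_j\|_{Y_{\sigma_j}(T)}.
\]
From $\partial_t\wh f_j=-i\sigma_j|\xi|^2\wh f_j-i\wh{L_{\sigma_j}f_j}$ we get
\[
\partial_tF=i\Omega F+\mathcal R,\qquad
|F|\le G,\qquad|\mathcal R|\le\Lambda G.
\]
Therefore, with $\lambda:=T^{-1/2}\ge1$,
\begin{equation}\label{ibp}
\int_\Gamma mF
=\frac d{dt}\int_\Gamma\frac{mF}{\lambda\Lambda+i\Omega}
+\int_\Gamma\frac{m\,(\lambda\Lambda F-\mathcal R)}{\lambda\Lambda+i\Omega}.
\end{equation}

For the first term on the right we use $|\lambda\Lambda+i\Omega|\ge\lambda\Lambda$.
Since $\mu+\Theta\les\Lambda$, the bounds \eqref{symbol} and \eqref{sob} give
\[
\Bigl|\int_\Gamma\frac{mF}{\lambda\Lambda+i\Omega}\Bigr|
\les\lambda^{-1}\int_\Gamma\mu^{-s}G\les\lambda^{-1}A.
\]
For the second we use $|\lambda\Lambda+i\Omega|\gtrsim\Lambda\Theta$. By
\eqref{symbol}, Lemma~\ref{kernel}, and \eqref{sob},
\[
\Bigl|\int_\Gamma\frac{m\,(\lambda\Lambda F-\mathcal R)}{\lambda\Lambda+i\Omega}\Bigr|
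\les\lambda\int_\Gamma\Bigl(\frac{\mu^{1-s}}{\Theta}+\mu^{-s}\Bigr)G\les\lambda A.
\]
Integrating \eqref{ibp} over $[0,T]$ gives the bound
$(\lambda^{-1}+\lambda T)A=2T^{1/2}A$.
\end{proof}

\section{Energy estimate for a solution}

For $f_1,f_2,f_3\in H^s(\R^d;\C^d)$, let
\begin{align*}
B(f_1,f_2,f_3)&:=\im\int_{\R^d}(\ove{f_1}\cdot f_2)(\nabla\cdot f_3)\,dx\\
&\phantom{:}=(2\pi)^{-d/2}\im\int_\Gamma
\bigl(\ove{\wh f_1(\xi_1)}\cdot\wh f_2(\xi_2)\bigr)
\bigl(i\xi_3\cdot\wh f_3(\xi_3)\bigr).
\end{align*}
Both integrals converge absolutely, since $\wh f_1\in L^1$ and
$f_2,\nabla f_3\in L^2$. For $U,\Phi\in\ch^s$, complex conjugation and an
integration by parts in $x$ give
\begin{equation}\label{alg}
\im\langle Q(U),\Phi\rangle
=-B(\Phi_1,U_2,U_3)+B(U_1,\Phi_2,U_3)+B(U_1,U_2,\Phi_3).
\end{equation}
We also use the identity
\begin{equation}\label{dt}
\frac12\frac d{dt}\|Z\|_{\ch^0}^2=\im\langle LZ,Z\rangle,
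\end{equation}
valid for $Z\in C_T\ch^1\cap C_T^1\ch^{-1}$ with $LZ\in C_T\ch^0$.

\begin{proof}[Proof of Lemma \ref{energy}]
Apply \eqref{dt} to $\omega(D)U$. Since $U=J_KU$, the projection in \eqref{K}
drops out, and \eqref{alg} with $\Phi=\omega(D)^2U$ yields
\[
\frac12\frac d{dt}\|U\|_\omega^2
=(2\pi)^{-d/2}\im\int_\Gamma(\omega_2^2+\omega_3^2-\omega_1^2)
\bigl(\ove{\wh u(\xi_1)}\cdot\wh v(\xi_2)\bigr)\bigl(i\xi_3\cdot\wh w(\xi_3)\bigr).
\]
We claim that
\begin{equation}\label{claim}
|\omega_2^2+\omega_3^2-\omega_1^2|\,|\xi_3|\les\omega(\Lambda)^2(\mu+\Theta).
\end{equation}
This is clear if $\mu=\jb{\xi_3}$, and it follows from Lemma~\ref{nonres} if
$\mu=\jb{\xi_1}$. Suppose that $\mu=\jb{\xi_2}$. By \eqref{adm},
\[
0\le(\omega^2)'(r)\les\frac{\omega(r)^2}r\le\frac{\omega(\Lambda)^2}\Lambda
\qquad(1\le r\le\Lambda).
\]
Since $|\jb{\xi_1}-\jb{\xi_3}|\le\mu$, both $|\omega_3^2-\omega_1^2|$ and
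$\omega_2^2$ are $\les\omega(\Lambda)^2\mu/\Lambda$. This proves \eqref{claim}.

Two of the $\omega_j$ are comparable to $\omega(\Lambda)$, and the third is at
least $\mu^s$. Hence $\omega_1\omega_2\omega_3\gtrsim\mu^s\omega(\Lambda)^2$. By
\eqref{claim}, each component of
\[
m=\frac{\omega_2^2+\omega_3^2-\omega_1^2}{\omega_1\omega_2\omega_3}\,
i\xi_3\,\mathbf 1_{\{\Lambda\le\jb K\}}
\]
satisfies \eqref{symbol}. We integrate over $[0,t]$, $t\le T$, and apply
Proposition~\ref{tri} to the scalar components of $\omega(D)u$, $\omega(D)v$,
and $\omega(D)w$. The lemma follows.
\end{proof}

\section{Estimate for the difference}

\begin{proof}[Proof of Lemma \ref{diff}]
Put $Z=U-\wt U$, $V=\frac12(U+\wt U)$, and $\delta=\|Z\|_{L_T^\infty\ch^0}$.
Then
\[
LZ=2Q(V,Z)+e,\qquad e:=(J_K-1)Q(U)-(J_{K'}-1)Q(\wt U).
\]
By Lemma~\ref{nonlin}, $Q(U)$ and $Q(\wt U)$ are $O(\rho^2)$ in $C_T\ch^{s-1}$.
Together with \eqref{n1}, this gives
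\begin{equation}\label{three}
\|e\|_{L_T^\infty\ch^0}\les_\rho K^{1-s},\qquad
\|D^sV\|_{\bfy(T)}\les_\rho1,\qquad
\|Z\|_{\bfy(T)}\les_\rho\delta+K^{1-s}.
\end{equation}
Polarizing \eqref{alg} and then taking $\Phi=Z$, we find
\begin{align*}
\im\langle2Q(V,Z),Z\rangle
&=-B(Z_1,V_2,Z_3)-B(Z_1,Z_2,V_3)\\
&\quad+B(V_1,Z_2,Z_3)+B(Z_1,Z_2,V_3)\\
&\quad+B(V_1,Z_2,Z_3)+B(Z_1,V_2,Z_3)\\
&=2B(V_1,Z_2,Z_3).
\end{align*}
Since $s>1$, the identity \eqref{dt} applies to $Z$. Thus
\begin{equation}\label{dZ}
\frac12\frac d{dt}\|Z\|_{\ch^0}^2=2B(V_1,Z_2,Z_3)+\im\langle e,Z\rangle.
\end{equation}

By Lemma~\ref{nonres},
\[
\frac{|\xi_3|}{\jb{\xi_1}^s}
\les\jb{\xi_1}^{1-s}+\Theta\jb{\xi_1}^{-s}\le\mu^{-s}(\mu+\Theta).
\]
We may therefore apply Proposition~\ref{tri} to the components of
$m=i\xi_3\jb{\xi_1}^{-s}\mathbf 1_{\{\Lambda\le n\}}$ and of $D^sV_1$, $Z_2$,
$Z_3$. We then let $n\to\infty$ by dominated convergence, which is legitimate
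because $V,Z\in C_T\ch^s$. For $t\le T$ we obtain
\[
\Bigl|\int_0^tB(V_1,Z_2,Z_3)\,dt'\Bigr|
\les T^{1/2}\|D^sV\|_{\bfy(T)}\|Z\|_{\bfy(T)}^2.
\]
Integrating \eqref{dZ} and using \eqref{three}, we arrive at
\[
\delta^2\le\|Z(0)\|_{\ch^0}^2+C_\rho T^{1/2}(\delta+K^{1-s})^2.
\]
Choose $T_1(\rho)\le1$ with $C_\rho T_1(\rho)^{1/2}\le\frac14$. Then
$\delta\le\|Z(0)\|_{\ch^0}+\frac12(\delta+K^{1-s})$, which is the required
estimate.
\end{proof}

\end{document}
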